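\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slz}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vt}[1]{\left\lvert #1 \right\rvert}
\newcommand{\nm}[1]{\lVert #1 \rVert}
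\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}

\title[Eisenstein series on arbitrary Fuchsian groups]{Hyperbolic Eisenstein series of weight $2$ on arbitrary Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the limit formula of Mono and Matsusaka for hyperbolic Eisenstein series of weight $2$ to Fuchsian groups subject to no finiteness condition. The series continue analytically to $s=0$ precisely if the group is cofinite or has critical exponent less than $1$. For the other groups even the limit $s \searrow 0$ may fail to exist, and we determine the Riemann surfaces on which this can happen.
\end{abstract}

\maketitle

{\small \textbf{Key words and phrases:} \textit{Eisenstein series, Binary quadratic forms, Analytic continuation, Infinitely generated Fuchsian groups}}

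\section{Introduction and statement of results}

A hyperbolic element $\gamma$ of a Fuchsian group $\Gamma$ determines an indefinite binary quadratic form $Q_\gamma$ of discriminant $\Delta(\gamma)$. Summation over its class yields the Eisenstein series
\begin{align} \label{eq:def}
E_{2,\gamma}(\tau,s) \coloneqq \sum_{Q \sim Q_\gamma} \frac{\sgn(Q)\, v^s}{Q(\tau,1)\vt{Q(\tau,1)}^s}, \qquad \tau = u+iv \in \H, \quad \Re(s) > 0,
\end{align}
which is the weight $2$ case of a series of Parson \cite{parson}, equipped with Hecke's convergence factor. For $\Gamma = \slz$, Matsusaka conjectured that its value at $s=0$ is a combination of $E_2^*$ and of the generating function of cycle integrals studied by Duke, Imamo\={g}lu, T\'{o}th \cite{dit}. Mono \cite[Theorem 1.1]{mono1} proved the analytic continuation and the conjectured formula for twisted traces over all classes of one discriminant. Afterwards, Matsusaka \cite[Theorem 1.1]{matsu} evaluated the limit $s \searrow 0$ for a single class, and Mono \cite{mono2} completed the traces to locally harmonic Maa{\ss} forms. See \cite{matsu2} for a recent refinement of the generating function. All of these results concern the modular group.

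On other groups, spectral theory has been applied to several relatives of \eqref{eq:def}. Kudla, Millson \cite{kumi} continued the series without the sign function on surfaces of finite area, Falliero \cite{fal} did so on geometrically finite surfaces, and Jorgenson, Kramer, von Pippich \cite{jkp} treated weight $0$. These works concern finitely generated groups, for which the spectrum of the Laplacian does not accumulate at $0$.

In this paper, $\Gamma$ is any discrete subgroup of $\mathrm{SL}_2(\R)$ containing $-1$, so that there need not be such a spectral gap. We write $\delta(\Gamma) \leq 1$ for its critical exponent, $\ell(\gamma)$ for the length of the closed geodesic $\Gamma_\gamma \backslash S_\gamma$, and $E_{2,\infty}(\tau,s)$ for the parabolic Eisenstein series of weight $2$. Sections \ref{sec:pre} and \ref{sec:con} contain the definitions, including those of the harmonic functions $j_m = q^{-m}+o(1)$ and of the meromorphic kernel $H(\tau,w)$ attached to $\Gamma$.

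\begin{thm} \label{thm:main}
Let $\Gamma$ be any Fuchsian group, and let $\gamma \in \Gamma$ be a primitive hyperbolic element.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item For every $\tau \in \H$, the function $E_{2,\gamma}(\tau,s)$ continues holomorphically to
\begin{align*}
\Omega \coloneqq \left\{s \in \C \colon \Re(s) > -\tfrac12\right\} \setminus \left(-\tfrac12,0\right].
\end{align*}
\item It continues holomorphically to $s=0$ for every $\tau$ if and only if $\Gamma$ is cofinite or $\delta(\Gamma) < 1$. For all other groups, the set of $\tau$ for which it continues even meromorphically to $s=0$ is meagre.
\item Suppose that $i\infty$ is a cusp of $\Gamma$, normalized to have width $1$. Then, with no further assumption and locally uniformly in $\tau \in \H$,
\begin{multline*}
\lim_{s \searrow 0} \left(E_{2,\gamma}(\tau,s) - \frac{2\ell(\gamma)}{\Delta(\gamma)^{\frac12}} E_{2,\infty}(\tau,s)\right) \\
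= \frac{-2}{\Delta(\gamma)^{\frac12}} \sum_{m \geq 0} \int_{\Gamma_\gamma \backslash S_\gamma} j_m(w) \frac{\vt{dw}}{\Im(w)} \ q^m.
\end{multline*}
If $\tau$ does not lie on the net $\bigcup_{Q \sim Q_\gamma} S_Q$, then this limit equals
\begin{align*}
\frac{-2}{\Delta(\gamma)^{\frac12}} \int_{\Gamma_\gamma \backslash S_\gamma} H(\tau,w) \frac{\vt{dw}}{\Im(w)} + 2\sum_{\substack{Q \sim Q_\gamma \\ \tau \text{ below } S_Q}} \frac{\sgn(Q)}{Q(\tau,1)}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rmks}
\
\begin{enumerate}[leftmargin=*]
\item If $\Gamma = \slz$, then $E_{2,\infty}(\tau,0) = E_2^*(\tau)$, the $j_m$ are the usual polynomials in $j$, and $H(\tau,w) = \frac{1}{2\pi i}\frac{j'(\tau)}{j(w)-j(\tau)}$. Every integral form of positive non-square discriminant is a positive multiple of some $Q_\gamma$. Hence, summation against a genus character recovers \cite[Theorem 1.1]{mono1}.
\item An exceptional set is needed in (ii). At an elliptic fixed point off the net, modularity forces the series with $\sgn(r_Q(\tau))$ in place of $\sgn(Q)$ to vanish, and Lemma \ref{lem:count} (ii) then continues $E_{2,\gamma}(\tau,s)$ to $\Re(s)>-1$.
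\end{enumerate}
\end{rmks}

One would like to take the limits of the two series in (iii) separately, as on the modular group. We call $\Gamma$ \emph{admissible} if $\lim_{s \searrow 0} E_{2,\gamma}(\tau,s)$ exists for all $\gamma$ and $\tau$. Our second result shows that this is a genuine restriction. Let $X^*$ be the Riemann surface obtained from $\Gamma \backslash \H$ by adding the cusps.

\begin{thm} \label{thm:adm}
\
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item If $\Gamma$ is not admissible, then for $\tau$ outside a discrete subset of $\H$ none of the series $E_{2,\gamma}(\tau,s)$, $E_{2,\infty}(\tau,s)$ has a limit as $s \searrow 0$.
\item Let $\Rc$ be a Riemann surface. All Fuchsian groups with $X^* \cong \Rc$ are admissible if and only if $\Rc$ is compact, or $\Rc$ has a Green's function, or every bounded harmonic function on the complement of a compact subset of $\Rc$ has a limit at infinity.
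\item Every normal subgroup of a cofinite group is admissible.
\item There are subgroups of $\slz$ which are not admissible.
\end{enumerate}
\end{thm}

\begin{rmks}
\
\begin{enumerate}[leftmargin=*]
\item The limit in (ii) refers to the one-point compactification. This condition goes back to Heins \cite{heins}. It holds for $\C$ and fails for $\C\setminus\{0\}$. For example, the second commutator subgroup of the modular group has $X^* \cong \C$ and $\delta(\Gamma)=1$. Its Eisenstein series therefore have a limit at $s=0$, but no analytic continuation to that point.
\item Admissibility is analogous to normality of a recurrent Markov chain in the sense of Kemeny, Snell \cite{kesn}, whose theory is the model for Lemma \ref{lem:crit}. Items (iii) and (iv) correspond to Kesten's theorem on potential kernels on groups \cite{kesten} and to Orey's example of a non-normal chain \cite{orey}.
\end{enumerate}
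\end{rmks}

Finally, the line $\Re(s)=-\frac12$ in Theorem \ref{thm:main} (i) cannot be crossed in general.

\begin{thm} \label{thm:nat}
There are a Fuchsian group $\Gamma$ and a primitive hyperbolic $\gamma \in \Gamma$ such that, for all $\tau$ outside a meagre set, $E_{2,\gamma}(\tau,s)$ has no meromorphic continuation to any point of the line $\Re(s) = -\frac12$.
\end{thm}

The three theorems are proved in Sections \ref{sec:hyp}, \ref{sec:adm}, and \ref{sec:nat} respectively.

\section{Preliminaries} \label{sec:pre}

Background material can be found in \cite{beardon} for Fuchsian groups, in \cite{iwaniec, roelcke} for the Laplacian, and in \cite{ahsa, grig} for potential theory.

\subsection{Fuchsian groups}
Put $X \coloneqq \Gamma \backslash \H$, $dA \coloneqq v^{-2}du\,dv$, $q \coloneqq \mathrm{e}^{2\pi i \tau}$, and $\partial \coloneqq \frac{\partial}{\partial \tau}$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\H$. Integrals without a specified domain are taken over $X$, and $\nm{\cdot}$ is the norm of $L^2(X)$. The exponent $\delta(\Gamma)$ is the infimum of all $\sigma>0$ for which
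\begin{align} \label{eq:poinc}
\sum_{\alpha \in \Gamma} \mathrm{e}^{-\sigma d(\alpha\tau,z)}
\end{align}
converges, where $d$ is the hyperbolic distance. For fixed $z$ and $\sigma > 1$ this sum is bounded uniformly in $\tau \in \H$, because the orbit $\Gamma z$ is uniformly separated and a ball of radius $t$ has area $O(\mathrm{e}^t)$. By Myrberg's theorem, it converges at $\sigma=1$ if and only if $X^*$ has a Green's function.

If $i\infty$ is a cusp of width $1$, then $\Gamma_\infty \backslash \{v>1\}$ embeds into $X$ by Shimizu's lemma. We extend functions supported in this set by zero to $X$. Compact subsets of $X^*$ have finite area.

\subsection{Binary quadratic forms}
For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$, let $Q_\gamma(x,y) \coloneqq cx^2+(d-a)xy-by^2$, which has discriminant $\Delta = \Delta(\gamma) = \tr(\gamma)^2-4$. A hyperbolic $\gamma$ is primitive if the stabilizer $\Gamma_\gamma$ of $Q_\gamma$ equals $\pm\langle\gamma\rangle$. Sums over $Q$ always run over the forms $Q_\gamma \circ \alpha$ with $\alpha \in \Gamma_\gamma \backslash \Gamma$.

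For such a form $Q = [a,b,c]$, we let $\sgn(Q)$ be the sign of $a$, or of $c$ if $a=0$, and define $r_Q \colon \H \to \R$ by
\begin{align*}
\sinh r_Q(\tau) = \frac{a\vt{\tau}^2+bu+c}{v\sqrt{\Delta}}.
\end{align*}
This is the signed distance from the geodesic $S_Q \coloneqq \{r_Q=0\}$. We have $r_{Q \circ \alpha}(\tau) = r_Q(\alpha\tau)$ and
\begin{align} \label{eq:r}
\vt{Q(\tau,1)} = \sqrt{\Delta}\, v \cosh r_Q, \qquad \partial r_Q = \frac{i\sqrt{\Delta}\cosh r_Q}{2Q(\tau,1)}.
\end{align}
By $\mathrm{SL}_2(\R)$-equivariance it suffices to check \eqref{eq:r} for $[0,\sqrt{\Delta},0]$. If $t$ is the arc length coordinate of the projection to $S_Q$, then $dA = \cosh r_Q \, dr_Q\,dt$. We abbreviate $S_\gamma \coloneqq S_{Q_\gamma}$, and regard the cycle integral
\begin{align*}
C_\gamma(f) \coloneqq \int_{\Gamma_\gamma \backslash S_\gamma} f(w) \frac{\vt{dw}}{\Im(w)}
\end{align*}
as a compactly supported measure on $X$ of mass $\ell = \ell(\gamma)$.

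\begin{lemma} \label{lem:count}
\
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item For $\sigma>0$, the series $\Theta_\sigma \coloneqq \sum_Q (\cosh r_Q)^{-\sigma}$ converges if and only if \eqref{eq:poinc} does. If $\sigma>1$, then $\Theta_\sigma \in L^1(X) \cap L^\infty(X)$.
\item The number of forms $Q$ with $n \leq \vt{r_Q(\tau)} < n+1$ and $\sgn(Q) \neq \sgn(r_Q(\tau))$ is bounded independently of $n \geq 0$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z \in S_\gamma$ be the point with $t=0$, and $r=r_{Q_\gamma}(\tau)$. Then $\cosh d(\gamma^n\tau,z) = \cosh r \cosh(t \pm n\ell)$. Hence, uniformly in $\tau$,
\begin{align} \label{eq:coset}
\sum_{n \in \Z} \mathrm{e}^{-\sigma d(\gamma^n\tau,z)} \asymp \max_{n \in \Z} \mathrm{e}^{-\sigma d(\gamma^n\tau,z)} \asymp (\cosh r)^{-\sigma}.
\end{align}
This gives the first claim and boundedness. Unfolding yields $\int \Theta_\sigma \, dA = \ell\int_\R (\cosh r)^{1-\sigma} dr < \infty$.

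(ii) Since $\Theta_2$ is bounded, the number of $S_Q$ meeting a ball of given radius is bounded independently of its centre. This settles $n=0$. At most two forms have $a=0$, since hyperbolic elements of $\Gamma$ sharing one fixed point share both. For the remaining forms, $\tau$ lies below the semicircle $S_Q$. If $y \leq y'$ are the distances from $u$ to its endpoints, then $v^2<yy'$ and
\begin{align*}
\frac{y}{2v}-\frac12 \leq \vt{\sinh r_Q(\tau)} = \frac{yy'-v^2}{v(y+y')} \leq \frac{y}{v}, \qquad \vt{\sinh r_Q(u+iy)} = \frac{y'-y}{y'+y} < 1.
\end{align*}
Thus $y \asymp v\mathrm{e}^n$, and $S_Q$ passes within bounded distance of $u+iv\mathrm{e}^n$.
\end{proof}

\subsection{The resolvent}
The operator $L \coloneqq -v^2(\partial_u^2+\partial_v^2)$ is nonnegative and essentially self-adjoint on $C_c^\infty(X)$. Its form domain consists of all $p \in L^2$ with $dp \in L^2$. The resolvent $G_\lambda \coloneqq (L+\lambda)^{-1}$ is holomorphic for $\lambda \notin (-\infty,0]$. Let $\Pi$ be the projection to $\ker L$. If $\Gamma$ is cofinite, then $\Pi f$ is the mean value of $f$ and $0$ is isolated in the spectrum. Otherwise $\Pi=0$. For $\lambda>0$, the spectral theorem gives
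\begin{align} \label{eq:spec}
\nm{dG_\lambda f} \leq \lambda^{-\frac12}\nm{f}, \qquad \nm{\lambda G_\lambda f} \leq \nm{f}, \qquad \lim_{\lambda \searrow 0} \nm{\lambda G_\lambda f - \Pi f} = 0.
\end{align}

Throughout, we put $\lambda = s(1+s)$. For $s>0$, the operator $G_\lambda$ is convolution on $\H$ with a positive radial kernel of mass $\lambda^{-1}$, which decays like $\mathrm{e}^{-(1+s)d}$ together with its derivative. In particular, $\nm{\lambda G_\lambda f}_\infty \leq \nm{f}_\infty$. Unfolding and integrating by parts on $\H$, we obtain
\begin{align} \label{eq:green}
\int G_\lambda f \cdot (L+\lambda)\varphi \, dA = \int f\varphi \, dA
\end{align}
for $f \in C_c^\infty(X)$ and all smooth $\varphi$ such that $\varphi$ and $L\varphi$ are bounded.

We also use the interior elliptic estimate (see \cite[Chapters 4 and 9]{gitr})
\begin{align} \label{eq:ell}
\nm{p}_{C^{1,1/2}(\overline{U})} \ll \nm{p}_{L^1(U')} + \nm{(L+\lambda)p}_{L^\infty(U')},
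\end{align}
valid for discs $U \Subset U' \Subset \H$ and $\lambda$ in a bounded subset of $\C$.

Let $\Dc_0$ be the space of all $f \in C_c^\infty(X)$ with $\int f \, dA=0$. The next lemma is our substitute for a spectral gap.

\begin{lemma} \label{lem:pot}
Let $f \in \Dc_0$ be supported in a compact set $K$, and let $\lambda>0$.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item We have $\nm{G_\lambda f}_\infty \ll_K \nm{f}_\infty$ uniformly in $\lambda$. The constant is absolute if $K$ is a ball of radius $2$ whose concentric ball of radius $3$ is embedded in $X$.
\item There is a bounded smooth function $Pf$, unique up to an additive constant, with the following property. If $f_\lambda$ is smooth and $\nm{f_\lambda-f}+\nm{f_\lambda-f}_\infty = O(\lambda)$, then $dG_\lambda f_\lambda \to dPf$ locally uniformly as $\lambda \searrow 0$.
\item We have $LPf=f$, $\int g\,Pf\,dA = \int f\,Pg\,dA$ for $g \in \Dc_0$, and $PL\varphi=\varphi$ up to a constant for $\varphi \in C_c^\infty(X)$.
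\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is real. Put $p = G_\lambda f$.

(i) Since $\int f\,dA=0$, Poincar\'e's inequality gives
\begin{align} \label{eq:energy}
\nm{dp}^2 \leq \int fp\,dA \ll_K \nm{f}_\infty \nm{dp}.
\end{align}
Moreover, $\vt{Lp} \leq 2\nm{f}_\infty$. Applying \eqref{eq:ell} with $\lambda=0$ to $p$ minus its mean over $U'$, we see that $\max_K p - \min_K p \ll_K \nm{f}_\infty$. In the case of an embedded ball, all these constants are absolute.

Let $M = \max(0,\max_K p)$. The function $(p-M)^+$ lies in the form domain and vanishes on $K$. Therefore $\nm{d(p-M)^+}^2+\lambda\int p\,(p-M)^+ dA=0$, that is $p \leq M$. As $\int p\,dA=0$ by \eqref{eq:green}, we cannot have $\max_K p<0$. Thus $\sup p = \max_K p \geq 0$, and likewise $\inf p = \min_K p \leq 0$. This proves (i).

(ii) By \eqref{eq:energy}, the integral $\int f G_\lambda f\,dA$ is bounded as $\lambda \searrow 0$. So the spectral measure $e$ of $f$ satisfies $\int x^{-1}de(x)<\infty$, and by dominated convergence
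\begin{align*}
\nm{dG_\lambda f - dG_{\lambda'}f}^2 = \int_0^\infty x\left(\frac{1}{x+\lambda}-\frac{1}{x+\lambda'}\right)^2 de(x) \to 0 \qquad (\lambda,\lambda' \searrow 0).
\end{align*}
By Poincar\'e's inequality and (i), the limit of $dG_\lambda f$ in $L^2$ is the differential of a bounded function $Pf$. Put $p_\lambda = G_\lambda f_\lambda$. Then \eqref{eq:spec} shows that $dp_\lambda \to dPf$ and $\lambda p_\lambda \to \Pi f=0$ in $L^2$. Hence $LPf=f$, and $Pf$ is smooth. Let $c_\lambda$ be the mean of $p_\lambda-Pf$ over $U'$. Then $\lambda c_\lambda \to 0$, the function $p_\lambda-Pf-c_\lambda$ tends to $0$ in $L^2(U')$, and
\begin{align*}
(L+\lambda)(p_\lambda-Pf-c_\lambda) = f_\lambda-f-\lambda Pf-\lambda c_\lambda
\end{align*}
tends to $0$ uniformly. Now \eqref{eq:ell} applies.

(iii) The two remaining claims follow by letting $\lambda \searrow 0$ in the symmetry of $G_\lambda$ and in $dG_\lambda L\varphi = d\varphi-\lambda\, dG_\lambda\varphi$.
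\end{proof}

We extend $P$ to compactly supported measures $\omega$ of mass $0$. Convolving $\omega$ with a truncated fundamental solution of $L$, we find a compactly supported function $a$ with $\omega-La \in \Dc_0$, and we set $P\omega \coloneqq a+P(\omega-La)$. By Lemma \ref{lem:pot} (iii), every such $a$ gives the same result up to a constant, and
\begin{align} \label{eq:symm}
LP\omega=\omega, \qquad \int g\,P\omega\,dA = \omega(Pg) \quad \text{for } g \in \Dc_0.
\end{align}

\subsection{The functions \texorpdfstring{$j_m$ and $H$}{jm and H}}
Fix a smooth even function $\eta \colon \R \to [0,1]$ with $\eta(x)=0$ for $\vt{x} \leq 2$ and $\eta(x)=1$ for $\vt{x} \geq 3$. Suppose that $i\infty$ is a cusp of width $1$. For $m \geq 1$ and $Y \geq 1$, consider the functions $\theta \coloneqq \eta(v)v$ and $\theta_m \coloneqq \eta(v/Y)q^{-m}$ on $X$. Then $L\theta_m \in \Dc_0$, while $L\theta \in C_c^\infty(X)$ has integral $-1$.

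\begin{defn}
We put $j_0 \coloneqq 1$ and $j_m \coloneqq \theta_m-P(L\theta_m)$, where $P(L\theta_m)$, which is bounded and harmonic near $i\infty$, is normalized to vanish at $i\infty$. For a compactly supported real measure $\omega$, and with $\varepsilon_w$ the unit mass at $w$, we put
\begin{align*}
W_\omega \coloneqq P\big(\omega+\omega(1)L\theta\big)-\omega(1)\theta, \qquad H(\tau,w) \coloneqq -2i\,\partial W_{\varepsilon_w}(\tau).
\end{align*}
\end{defn}

By Lemma \ref{lem:pot} (iii), the function $j_m$ is harmonic and independent of $Y$. Such functions are classical in the theory of open Riemann surfaces, compare the principal functions in \cite{ahsa}. We have $LW_\omega=\omega$, so $H(\tau,w)d\tau$ is a differential of the third kind on $X^*$ with poles at $w$ and $i\infty$. For $\Gamma=\slz$, bounded harmonic functions on $X$ are constant. This identifies $j_m$ with the polynomial in $j$ of the shape $q^{-m}+O(q)$, and $W_{\varepsilon_w}$ with $-\frac{1}{2\pi}\log\vt{j(\tau)-j(w)}$ up to a constant.

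\section{Construction of Eisenstein series} \label{sec:con}

By \eqref{eq:r} and Lemma \ref{lem:count}, the series \eqref{eq:def} converges absolutely and locally uniformly for $\Re(s)>\delta(\Gamma)-1$. We express it through the resolvent in weight $0$. The use of a differential-difference equation for the continuation is due to Kudla, Millson \cite{kumi}.

\subsection{Hyperbolic case}
For $\Re(s)>-1$, let
\begin{align*}
\phi_s(r) \coloneqq \int_{\vt{r}}^\infty (\cosh x)^{-s-1}dx, \qquad a_\gamma \coloneqq \sum_Q \big(1-\eta(r_Q)\big)\phi_0(r_Q).
\end{align*}
The function $a_\gamma$ has compact support in $X$.

\begin{lemma} \label{lem:hyp}
For $\Re(s)>0$ we have
\begin{align*}
\sqrt{\Delta}\,E_{2,\gamma}(\tau,s) = Z_\gamma(\tau,s)+2i\,\partial G_\lambda f_{\gamma,s}(\tau).
\end{align*}
Here, $Z_\gamma$ is continuous on $\H \times \{\Re(s)>-1\}$ and holomorphic in $s$, and the smooth functions $f_{\gamma,s}$ form a holomorphic family in $L^2(X) \cap L^\infty(X)$ for $\Re(s)>-1$. Furthermore, $f_{\gamma,0} = 2C_\gamma-La_\gamma \in C_c^\infty(X)$, and off the net
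\begin{align*}
Z_\gamma(\tau,0) = 2i\,\partial a_\gamma(\tau)+\sqrt{\Delta}\sum_Q \frac{\sgn(Q)-\sgn(r_Q(\tau))}{Q(\tau,1)}.
\end{align*}
\end{lemma}

\begin{proof}
On functions of $r=r_Q$ we have $L\phi = -(\phi'\cosh r)'/\cosh r$. For $r \neq 0$ this gives $L\phi_s = -s\vt{\sinh r}(\cosh r)^{-s-2}$, and hence
\begin{align} \label{eq:dde}
(L+\lambda)\phi_s = s(s+2)\phi_{s+2},
\end{align}
because both sides have the same derivative and vanish at infinity. As a distribution, $L\phi_0(r_Q)$ is twice the arc length on $S_Q$. By \eqref{eq:r},
\begin{align} \label{eq:dphi}
2i\,\partial \phi_s(r_Q) = \Delta^{\frac{1+s}{2}} \frac{\sgn(r_Q)\,v^s}{Q(\tau,1)\vt{Q(\tau,1)}^s} \qquad (r_Q \neq 0).
\end{align}
We put $b_s \coloneqq \Delta^{-\frac s2}\eta\phi_s$, and define
\begin{gather*}
B_s \coloneqq \sum_Q b_s(r_Q), \qquad f_{\gamma,s} \coloneqq \sum_Q (L+\lambda)b_s(r_Q), \\
Z_\gamma(\tau,s) \coloneqq \sum_Q \left(\frac{\sqrt{\Delta}\sgn(Q)\,v^s}{Q(\tau,1)\vt{Q(\tau,1)}^s}-2i\,\partial b_s(r_Q)\right).
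\end{gather*}
By \eqref{eq:dde}, the series $f_{\gamma,s}$ is majorized by a multiple of $\Theta_2$, locally uniformly for $\Re(s)>-1$. Lemma \ref{lem:count} (i) and Cauchy's estimates give the asserted holomorphy. For $\Re(s)>0$, the series $B_s$ is majorized by a multiple of $\Theta_{1+\Re(s)} \in L^2$. Locally, the same majorants apply to derivatives. Thus $(L+\lambda)B_s=f_{\gamma,s}$, and $B_s=G_\lambda f_{\gamma,s}$ by essential self-adjointness.

By \eqref{eq:dphi}, a term of $Z_\gamma$ with $\vt{r_Q} \geq 3$ vanishes unless $\sgn(Q) \neq \sgn(r_Q)$, and in that case it is $O(v^{-1}\mathrm{e}^{-(1+\Re(s))\vt{r_Q}})$. So Lemma \ref{lem:count} (ii) shows that $Z_\gamma$ converges locally uniformly for $\Re(s)>-1$. The formulas at $s=0$ follow from $b_0=\phi_0-(1-\eta)\phi_0$.
\end{proof}

\subsection{Parabolic case}
If $i\infty$ is a cusp of width $1$, we define
\begin{align*}
E_{2,\infty}(\tau,s) \coloneqq \sum_{\alpha = \left(\begin{smallmatrix} * & * \\ c & d \end{smallmatrix}\right) \in \Gamma_\infty \backslash \Gamma} \frac{\Im(\alpha\tau)^s}{(c\tau+d)^2} = \frac{2i}{1+s}\,\partial \sum_{\alpha \in \Gamma_\infty \backslash \Gamma} \Im(\alpha\tau)^{1+s}.
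\end{align*}

\begin{lemma} \label{lem:par}
Let $\theta^{(s)} \coloneqq \eta(v)\frac{v^{1+s}}{1+s}$ and $f_{\infty,s} \coloneqq -(L+\lambda)\theta^{(s)} \in C_c^\infty(X)$. For $\Re(s)>0$ we have
\begin{align*}
E_{2,\infty}(\tau,s) = 2i\,\partial\theta^{(s)}(\tau)+2i\,\partial G_\lambda f_{\infty,s}(\tau).
\end{align*}
\end{lemma}

\begin{proof}
The operator $L+\lambda$ annihilates $v^{1+s}$, so it maps the function
\begin{align*}
\frac{1}{1+s}\sum_{\alpha \in \Gamma_\infty \backslash \Gamma} \big(1-\eta(\Im(\alpha\tau))\big)\Im(\alpha\tau)^{1+s}
\end{align*}
to $f_{\infty,s}$. This function is integrable by unfolding. It is also bounded, as one sees by choosing representatives with $\vt{\Re(\alpha\tau)} \leq \frac12$ and comparing with \eqref{eq:poinc} for $z=i$. Hence it lies in $L^2$ and equals $G_\lambda f_{\infty,s}$.
\end{proof}

\section{Hyperbolic Eisenstein series} \label{sec:hyp}

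\subsection{Analytic continuation}
The map $s \mapsto \lambda$ sends $\Omega$ to $\C\setminus(-\infty,0]$. Therefore $p_s = G_\lambda f_{\gamma,s}$ is holomorphic on $\Omega$ with values in $L^2$. By \eqref{eq:ell} it is locally bounded in $C^1(\overline{U})$. So $\partial p_s(\tau)$ is a locally bounded limit of holomorphic functions of $s$, namely of the averages of $\partial p_s$ against bump functions shrinking to $\tau$, and is itself holomorphic. With Lemma \ref{lem:hyp}, this proves Theorem \ref{thm:main} (i).

If $\Gamma$ is cofinite, the same argument applies near $s=0$ to $(G_\lambda-\lambda^{-1}\Pi)f_{\gamma,s}$, which has the same derivative in $\tau$ as $p_s$. If $\delta(\Gamma)<1$, then \eqref{eq:def} converges near $s=0$.

For the converse, we pass to a series with positive terms. For nonzero $\psi \in C_c^\infty(\H)$ with $\psi \geq 0$, let
\begin{align*}
D_\psi(s) \coloneqq \int_\H \psi \sum_Q \frac{\vt{\sinh r_Q}}{(\cosh r_Q)^{s+2}} \, dA.
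\end{align*}
This is the Laplace transform of a positive measure, in the variable $\log\cosh r_Q$. If $\delta(\Gamma)>0$, its abscissa of convergence is $\delta(\Gamma)-1$ by Lemma \ref{lem:count} (i). By Landau's theorem \cite[Chapter II, Theorem 5b]{widder}, the point $s=\delta(\Gamma)-1$ is a singularity of $D_\psi$.

\begin{lemma} \label{lem:baire}
Let $\delta(\Gamma)>0$ and $\Re(s_0)=\delta(\Gamma)-1$. Suppose that $E_{2,\gamma}(\tau,s)$ continues meromorphically to $s_0$ for all $\tau$ in a non-meagre set. Then there is a disc $U \subset \H$ such that $D_\psi$ continues meromorphically to $s_0$ whenever $\supp\psi \subset U$. If $s_0 \neq 0$, the same holds for holomorphic continuations.
\end{lemma}

\begin{proof}
Let $F_N$ be the set of $\tau$ for which $(s-s_0)^NE_{2,\gamma}(\tau,s)$ extends holomorphically to $\vt{s-s_0}<\frac1N$ with modulus at most $N$. By Montel's theorem and the identity theorem, $F_N$ is closed and the extension is continuous in $\tau \in F_N$. By assumption, some $F_N$ contains a disc $U$. From \eqref{eq:r} we compute
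\begin{align*}
-2iv^2\Delta^{\frac{1+s}{2}} \frac{\partial}{\partial\overline{\tau}} E_{2,\gamma}(\tau,s) = s\sum_Q \frac{\sgn(Q)\sinh r_Q}{(\cosh r_Q)^{s+2}}.
\end{align*}
We integrate against $\psi\,dA$ and move the derivative to $\psi$. The left side is then meromorphic at $s_0$. By Lemma \ref{lem:count} (ii), the right side differs from $sD_\psi(s)$ by a function holomorphic for $\Re(s)>-1$. For the last claim, omit the factor $(s-s_0)^N$.
\end{proof}

Now let $\delta(\Gamma)=1$, and let $X$ have infinite area. If the set of $\tau$ in Theorem \ref{thm:main} (ii) were not meagre, then some $D_\psi$ would have a pole at $s=0$, by Lemma \ref{lem:baire} and Landau's theorem. However, $\phi_s(r) \gg (\cosh r)^{-s-1}$ for $0<s<1$, and so
\begin{align*}
0 \leq sD_\psi(s) \ll s+\int_\H \psi \cdot \lambda B_s \, dA.
\end{align*}
This tends to $0$ as $s \searrow 0$, since $\lambda B_s = \lambda G_\lambda f_{\gamma,s} \to \Pi f_{\gamma,0}=0$ in $L^2$ by \eqref{eq:spec}. The contradiction proves Theorem \ref{thm:main} (ii).

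\subsection{Fourier expansion}
For the rest of this section, $i\infty$ is a cusp of width $1$. For $\Gamma=\slz$ and $\omega=\varepsilon_w$, the next lemma is the identity of Asai, Kaneko, Ninomiya \cite{akn}.

\begin{lemma} \label{lem:fourier}
Let $\omega$ be a real measure of compact support on $X$. For large $v$,
\begin{align*}
-2i\,\partial W_\omega(\tau) = \sum_{m \geq 0} \omega(j_m)q^m.
\end{align*}
\end{lemma}

\begin{proof}
The function $W_\omega+\omega(1)v$ is bounded and harmonic near $i\infty$, and can be taken to be real. So for large $v$ we may write
\begin{align*}
W_\omega = -\omega(1)v+c_0+2\Re\sum_{m \geq 1} c_mq^m, \qquad -2i\,\partial W_\omega = \omega(1)+\sum_{m \geq 1} 4\pi mc_mq^m.
\end{align*}
Choose $Y$ so large that this holds on $\{v>Y\}$, and that this region avoids $\supp\omega$. With $\eta_Y(v) = \eta(v/Y)$, we have
\begin{align*}
\int W_\omega\, L\theta_m \, dA = -c_m\int_0^\infty \big(\eta_Y''+4\pi m\eta_Y'\big)dv = -4\pi mc_m.
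\end{align*}
Let $p=P(L\theta_m)$ vanish at $i\infty$. Its zeroth Fourier coefficient is linear in $v>1$ and tends to $0$, so it vanishes. Hence $\int p\,L\theta\,dA=0$. Clearly $\int\theta\,L\theta_m\,dA=0$ as well. Thus \eqref{eq:symm} gives $\int W_\omega\,L\theta_m\,dA=\omega(p)=-\omega(j_m)$.
\end{proof}

\subsection{Evaluation at \texorpdfstring{$s=0$}{s=0}}
The key point is that
\begin{align*}
f_{\gamma,0}-2\ell f_{\infty,0} = 2\big(C_\gamma+\ell L\theta\big)-La_\gamma
\end{align*}
has integral $0$. Hence Lemma \ref{lem:pot} (ii) applies to the family $f_{\gamma,s}-2\ell f_{\infty,s}$. By Lemmas \ref{lem:hyp} and \ref{lem:par}, the limit
\begin{align*}
F(\tau) &\coloneqq \lim_{s \searrow 0}\left(\sqrt{\Delta}\,E_{2,\gamma}(\tau,s)-2\ell E_{2,\infty}(\tau,s)\right) \\
&\phantom{:}= Z_\gamma(\tau,0)-4i\ell\,\partial\theta+2i\,\partial P\big(f_{\gamma,0}-2\ell f_{\infty,0}\big)
\end{align*}
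exists locally uniformly, and is continuous on $\H$. Off the net, the definitions of $P$ and $W$ turn this into
\begin{align} \label{eq:F}
F(\tau) = 4i\,\partial W_{C_\gamma}(\tau)+2\sqrt{\Delta}\sum_{\tau \text{ below } S_Q}\frac{\sgn(Q)}{Q(\tau,1)}.
\end{align}
The net has compact image in $X$, and therefore bounded height. So the last sum is locally finite, and empty for large $v$.

By \eqref{eq:F}, the function $F$ is holomorphic off a locally finite union of circular arcs, and hence on $\H$ by Morera's theorem. It has period $1$, so its Fourier series converges on all of $\H$. Lemma \ref{lem:fourier} identifies this series as $-2\sum_{m \geq 0}C_\gamma(j_m)q^m$.

Finally, Lemma \ref{lem:pot} (i) and \eqref{eq:ell} show that $f \mapsto \partial Pf(\tau)$ is continuous in the supremum norm on functions supported in a fixed compact set. So $\omega \mapsto \partial W_\omega(\tau)$ commutes with integration over point masses away from $\tau$. Consequently $-2i\,\partial W_{C_\gamma}(\tau)=C_\gamma(H(\tau,\cdot))$ off the net. This completes the proof of Theorem \ref{thm:main}.

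\section{Admissible groups} \label{sec:adm}

\subsection{A criterion}
Fix $\nu \in C_c^\infty(X)$ with $\nu \geq 0$ and $\int\nu\,dA=1$. For $\lambda>0$, put $g_\lambda \coloneqq G_\lambda\nu>0$ and $\mu_\lambda \coloneqq \lambda g_\lambda\,dA$. Let $\Bc$ be the space of bounded smooth functions $\varphi$ on $X$ with $L\varphi \in \Dc_0$. By \eqref{eq:green}, $\mu_\lambda$ is a probability measure, and
\begin{align} \label{eq:mu}
\int g_\lambda\,L\varphi\,dA = \int\varphi\nu\,dA-\mu_\lambda(\varphi) \qquad (\varphi \in \Bc).
\end{align}
We may assume that $\Gamma$ contains a hyperbolic element.

\begin{lemma} \label{lem:crit}
The functions $g_\lambda-\int g_\lambda\nu\,dA$ form a relatively compact family in $C^1_{\mathrm{loc}}(\H)$, and any two of its limit points as $\lambda \searrow 0$ differ by a harmonic function $h$. The following are equivalent.
\begin{enumerate}[label=(\alph*), leftmargin=*]
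\item The group $\Gamma$ is admissible.
\item Every such $h$ is constant.
\item For every $\varphi \in \Bc$, the limit $\lim_{\lambda \searrow 0}\mu_\lambda(\varphi)$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f \in \Dc_0$ supported in $K$, Lemma \ref{lem:pot} (i) gives $\int g_\lambda f\,dA=\int\nu\,G_\lambda f\,dA \ll_K \nm{f}_\infty$. Taking $f=\psi-\nu\int\psi\,dA$ with $\psi \in C_c^\infty(X)$, we see that the family is bounded in $L^1_{\mathrm{loc}}$. As $\vt{Lg_\lambda} \leq 2\nm{\nu}_\infty$, compactness follows from \eqref{eq:ell}. Every limit point $g$ satisfies $Lg=\nu-\Pi\nu$, so $h$ is harmonic.

Since $L\Bc=\Dc_0$ by Lemma \ref{lem:pot}, equation \eqref{eq:mu} shows that (b) and (c) are equivalent. By Lemmas \ref{lem:pot} (ii), \ref{lem:hyp}, and \ref{lem:par}, the differences
\begin{align*}
\sqrt{\Delta}\,E_{2,\gamma}(\tau,s)-4i\ell\,\partial g_\lambda(\tau), \qquad E_{2,\infty}(\tau,s)-2i\,\partial g_\lambda(\tau)
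\end{align*}
converge as $s \searrow 0$, the second one whenever it is defined. So (b) implies (a). If some $h$ is not constant, then none of the Eisenstein series has a limit at a point where $\partial h \neq 0$.
\end{proof}

The holomorphic function $\partial h$ has a discrete set of zeros if $h$ is not constant. So the last step also proves Theorem \ref{thm:adm} (i).

\subsection{Sufficient conditions}
If $X^*$ is compact, then $\Gamma$ is cofinite, and admissible by Theorem \ref{thm:main} (ii). If $X^*$ has a Green's function, then $\Theta_1$ converges, and $\Gamma$ is admissible by dominated convergence. Suppose that $X$ has infinite area and that $X^*$ satisfies the third condition in Theorem \ref{thm:adm} (ii). Every $\varphi \in \Bc$ extends harmonically to the cusps, and thus has a limit $c$ at infinity. For compact $K \subset X^*$, we have $\mu_\lambda(K) \leq \nm{\lambda g_\lambda}A(K)^{\frac12} \to 0$ by \eqref{eq:spec}. Hence $\mu_\lambda(\varphi) \to c$. This proves sufficiency in Theorem \ref{thm:adm} (ii).

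\subsection{Normal subgroups}
Let $\Gamma$ be normal in a cofinite group $\Gamma'$. Let $h$ be as in Lemma \ref{lem:crit}, arising from sequences $\lambda_n,\lambda_n' \searrow 0$, and put $T_n=G_{\lambda_n}-G_{\lambda_n'}$. Then
\begin{align} \label{eq:h}
\int fh\,dA = \lim_{n \to \infty}\int f\,T_n\nu\,dA \qquad (f \in \Dc_0).
\end{align}
By Lemma \ref{lem:pot} (ii), this holds with the same $h$ for every choice of $\nu$. An element $\beta \in \Gamma'$ acts isometrically on $X$, and so commutes with the symmetric operator $T_n$. Therefore
\begin{align*}
0 = \int(\nu-\nu\circ\beta)\,T_n(\nu+\nu\circ\beta)\,dA \ \to \ 2\int(\nu-\nu\circ\beta)h\,dA.
\end{align*}
Since $\nu$ is arbitrary, $h$ is $\Gamma'$-invariant. It remains to show that $h$ is bounded at each cusp of $\Gamma'$, because it is then harmonic on a compact surface. We move the cusp to $i\infty$.

Suppose first that $i\infty$ is a cusp of $\Gamma$, of width $1$ say, and write $h=cv+\Re\sum_{m \in \Z}c_mq^m$. For $m \geq 0$, the function $\varphi=\eta(v)q^m$ lies in $\Bc \cap L^2$. Hence $\mu_\lambda(\varphi)$ converges by \eqref{eq:spec}, and $\int h\,L\varphi\,dA=0$ by \eqref{eq:mu}. This integral equals $c$ for $m=0$, and $2\pi mc_{-m}$ for $m \geq 1$. So $h$ is bounded at $i\infty$.

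Otherwise, a half plane $\{v>Y\}$ embeds into $X$, by Shimizu's lemma for $\Gamma'$. Let $\tau,\tau'$ have large imaginary parts and distance at most $1$. In \eqref{eq:h}, take for $f$ the difference of two copies of a fixed radial bump function of mass $1$ and radius $1$, centred at $\tau$ and $\tau'$. The mean value property and the absolute bound in Lemma \ref{lem:pot} (i) give $\vt{h(\tau)-h(\tau')} \ll 1$. Thus $h=O(\log v)$, and a periodic harmonic function of this growth is bounded at $i\infty$. This proves Theorem \ref{thm:adm} (iii).

\subsection{Groups which are not admissible}
The next lemma says that a region of very large area attracts almost all of $\mu_\lambda$, for a suitable $\lambda$.

\begin{lemma} \label{lem:trap}
Let $\nu'$ be a probability measure on $X$ with $\nu' \leq \lambda\,dA$. Suppose that $\vt{\int p\nu\,dA-\nu'(p)} \leq \rho\nm{dp}$ for all bounded smooth $p$. Let $\chi \in C_c^\infty(X^*)$ satisfy $0 \leq \chi \leq 1$, and $\chi=1$ on $\supp\nu$. Then, for every Borel set $U$,
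\begin{align*}
\mu_\lambda(X\setminus U) \leq (1+\rho)\left(\nm{d\chi}+\big(\lambda A(\supp\chi\setminus U)\big)^{\frac12}\right).
\end{align*}
\end{lemma}

\begin{proof}
Define $I>0$ by $I^2=\int g_\lambda\nu\,dA=\nm{dg_\lambda}^2+\lambda\nm{g_\lambda}^2$. Since $\nu'(g_\lambda) \leq \mu_\lambda(X)=1$, we have $I^2 \leq 1+\rho I$, and so $I \leq 1+\rho$. The function $\chi$ lies in the form domain, whence
\begin{align*}
\mu_\lambda(1-\chi)=\int\chi\,(\nu-\lambda g_\lambda)\,dA=\langle dg_\lambda,d\chi\rangle \leq I\nm{d\chi}.
\end{align*}
Moreover, $\mu_\lambda(V) \leq \lambda\nm{g_\lambda}A(V)^{\frac12} \leq I(\lambda A(V))^{\frac12}$ for $V=\supp\chi\setminus U$. We add the two bounds.
\end{proof}

\subsubsection{Prescribed conformal type}
Let $\Rc$ satisfy none of the three conditions in Theorem \ref{thm:adm} (ii). Recall that $\nm{d\varphi}$ and the $2$-form $L\varphi\,dA$ depend only on the conformal structure. Cutting off a bounded harmonic function without limit at infinity, we find a bounded smooth real function $\varphi$ on $\Rc$, harmonic outside a compact set $K_0$, and numbers $c<c'$ such that neither $\{\varphi<c\}$ nor $\{\varphi>c'\}$ is relatively compact. Fix a smooth probability measure supported in $K_0$. It will serve as $\nu\,dA$.

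Since $\Rc$ has no Green's function, there are $\chi \in C_c^\infty(\Rc)$ with $0 \leq \chi \leq 1$, $\chi=1$ on $K_0$, and $\nm{d\chi}$ arbitrarily small \cite[Theorem 5.1]{grig}. For these, the identity
\begin{align*}
\int_\Rc\varphi\,L\varphi\,dA=\nm{\chi\,d\varphi}^2+2\langle\chi\,d\varphi,\varphi\,d\chi\rangle
\end{align*}
shows that $\nm{\chi\,d\varphi}$ stays bounded as $\nm{d\chi} \to 0$. Hence $\int_\Rc L\varphi\,dA=2\langle\chi\,d\varphi,d\chi\rangle$ must vanish.

Choose a closed discrete set $\Sigma_0 \subset \Rc\setminus K_0$ accumulating at every end of $\Rc$. We construct finite sets $\Sigma_n$ and compact sets $K_n$ whose interiors exhaust $\Rc$, and we will take $X=\Rc\setminus\bigcup_{n \geq 0}\Sigma_n$. Step $n \geq 1$ consists of four choices.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item Choose coordinate discs $V_n \Subset U_n \Subset \Rc\setminus(K_{n-1}\cup\Sigma_0)$, inside $\{\varphi<c\}$ for odd $n$ and inside $\{\varphi>c'\}$ for even $n$. Let $\nu_n$ be a smooth probability measure with compact support in $V_n$. Poincar\'e's inequality on $\Rc$ yields a constant $\rho_n$ as in Lemma \ref{lem:trap} for $\nu'=\nu_n$. It does not depend on the punctures, since isolated points are removable for bounded functions of finite energy.
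\item Choose $\chi_n$ as above with $\nm{d\chi_n} \leq \frac{1}{n(1+\rho_n)}$, and let the interior $K_n^\circ$ of $K_n$ contain $K_{n-1}\cup\overline{U_n}\cup\supp\chi_n$.
\item Whatever the later choices are, $X$ contains $K_n^\circ\setminus(\overline{V_n}\cup\Sigma_0\cup\dots\cup\Sigma_{n-1})$. In the hyperbolic metric of this open set, $\supp\chi_n\setminus U_n$ has finite area $A_n$. By the Schwarz--Pick lemma, its area in $X$ is at most $A_n$. Choose $0<\lambda_n \leq \frac1n$ with $(\lambda_nA_n)^{\frac12} \leq \frac{1}{n(1+\rho_n)}$.
\item Choose a finite set $\Sigma_n \subset V_n$ such that the hyperbolic area form of $\Rc\setminus(\Sigma_0\cup\Sigma_n)$ is at least $\nu_n/\lambda_n$. The same then holds for $X$.
\end{enumerate}

To see that (d) is possible, take increasing finite sets $\Sigma^k \subset V_n$ with dense union. Suppose that the hyperbolic densities of $\Rc\setminus(\Sigma_0\cup\Sigma^k)$ do not tend to infinity uniformly on $\supp\nu_n$. Along a subsequence, there are then covering maps $\pi_k$ from the unit disc onto these surfaces with $\pi_k(0) \in \supp\nu_n$ and $\vt{\pi_k'(0)} \gg 1$. As maps into the hyperbolic surface $\Rc\setminus\Sigma_0$, they have a non-constant locally uniform limit point. Its image is open and meets $V_n$, so it contains a point of some $\Sigma^k$. This contradicts Hurwitz's theorem.

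Let $\Gamma$ uniformize $X$. A cusp is an isolated end of $X$, so by the choice of $\Sigma_0$ the cusps are exactly the removed points, and $X^*=\Rc$. We have $\varphi \in \Bc$, and Lemma \ref{lem:trap} gives $\mu_{\lambda_n}(X\setminus U_n) \leq \frac2n$. Thus $\mu_{\lambda_n}(\varphi)$ does not converge, and $\Gamma$ is not admissible. This completes the proof of Theorem \ref{thm:adm} (ii).

\subsubsection{A subgroup of the modular group}
We start with the graph $\Z$. For every $n \geq 2$, we join the vertex $(-1)^nn!$ by an edge to the root of a complete binary tree $\Tc_n$ of depth $n!$. The resulting tree has degrees at most $3$, so we can colour its edges by $1,2,3$ such that adjacent edges have different colours. Let $\sigma_i$ be the involution of the vertices which swaps the endpoints of all edges of colour $i$ and fixes the other vertices.

The surface $\Gamma(7)\backslash\H$ has genus $3$. Cut it along three disjoint simple closed curves $c_1,c_2,c_3$ with connected complement, and take one copy $X_x$ of the result for each vertex $x$. Glue the right bank of $c_i$ in $X_x$ to the left bank of $c_i$ in $X_{\sigma_ix}$. We obtain a connected cover $X=\Gamma\backslash\H$ with $\Gamma \subset \pm\Gamma(7)$.

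A function $F$ on the vertices gives a smooth function $\widetilde{F}$ on $X$, which equals $F(x)$ on $X_x$ outside fixed collars of the curves and interpolates inside the collars. It satisfies $\nm{d\widetilde{F}}^2 \ll \sum\vt{F(x)-F(y)}^2$, the sum being over the edges. Fix a nonnegative bump function of mass $1$ outside the collars, let $\nu_x$ be its copy in $X_x$, and take $\nu=\nu_0$. For adjacent $x,y$ we have $\vt{\int p\,(\nu_x-\nu_y)\,dA} \ll \nm{dp}_{L^2(X_x\cup X_y)}$.

We apply Lemma \ref{lem:trap} to $U_n=\bigcup_{x \in \Tc_n}X_x$, with $\nu'$ the average of $\nu_x\,dA$ over $x \in \Tc_n$, and $\lambda_n=\nm{\nu}_\infty/\vt{\Tc_n} \asymp 2^{-n!}$. The Cauchy--Schwarz inequality along paths gives $\rho \ll \sqrt{n!}$. Let $k(x) \in \Z$ be the vertex of the line nearest to $x$, and take $\chi=\widetilde{F}$ for
\begin{align*}
F(x)=\min\left(1,\max\left(0,2-\frac{3\vt{k(x)}}{(n+1)!}\right)\right).
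\end{align*}
Its support avoids the trees $\Tc_l$ with $l>n$. We obtain
\begin{align*}
\mu_{\lambda_n}(X\setminus U_n) \ll \sqrt{n!}\left(\frac{1}{\sqrt{(n+1)!}}+\left(\frac{(n+1)!+2^{(n-1)!}}{2^{n!}}\right)^{\frac12}\right) \to 0.
\end{align*}
Let $\varphi$ be the interpolation of the indicator function of $\{k(x)>0\}$. Then $d\varphi$ has compact support, so $\varphi \in \Bc$. But $\mu_{\lambda_n}(\varphi)$ tends to $1$ along even $n$, and to $0$ along odd $n$. This proves Theorem \ref{thm:adm} (iv).

\section{A natural boundary} \label{sec:nat}

Let $\gamma=\left(\begin{smallmatrix} 2 & 3 \\ 1 & 2 \end{smallmatrix}\right)$, which pairs the discs $\vt{z\pm2} \leq 1$. We call a group $\Gamma$ \emph{sparse} if $\delta(\Gamma)<\frac12$, and if it is generated by $-1$, $\gamma$, and finitely many involutions $z \mapsto x-\frac{\epsilon^2}{z-x}$ with $x \in \R$, $0<\epsilon \leq 1$, such that the discs $\vt{z-x} \leq \epsilon$ and the two discs of $\gamma$ are pairwise disjoint. By the ping-pong lemma, $\Gamma/\{\pm1\}$ is then the free product of the corresponding cyclic groups, and each of its nontrivial elements maps the common exterior of the discs into one of the discs. In particular, $\gamma$ is primitive. The group $\pm\langle\gamma\rangle$ is sparse.

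\subsection{Enlarging a sparse group}
Fix a sparse group $\Gamma$, and a real interval $J$ of length $1$ at distance at least $1$ from its discs. For large $t$, put $\epsilon=\mathrm{e}^{-t}$ and $N=\lfloor\mathrm{e}^t/t^2\rfloor$, and let $x_1,\dots,x_N \in J$ be an arithmetic progression with difference $t^2\epsilon$. Let $\iota_k$ be the involution with disc $I_k=\{\vt{z-x_k} \leq \epsilon\}$, and let $\Gamma^t$ be generated by $\Gamma$ and all $\iota_k$. Implied constants in this subsection do not depend on $t$.

\begin{lemma} \label{lem:sparse}
For large $t$, the group $\Gamma^t$ is sparse. With $d_\beta=d(\beta(2i),2i)$, we have $d_{\iota_k}=2t+O(1)$, $d_\beta \geq 2t-O(1)$ for all $\beta \in \Gamma^t\setminus\Gamma$, and
\begin{align*}
\sum_{\beta \in \Gamma^t\setminus\Gamma}\mathrm{e}^{-d_\beta/2} \ll t^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
We work modulo $\pm1$. The orbit of $2i$ stays in a bounded subset of $\C$, so $\mathrm{e}^{-d_\beta} \asymp \vt{\beta'(2i)}$. We have $\vt{\iota_k'(z)}=\epsilon^2\vt{z-x_k}^{-2}$, which gives the claim on $d_{\iota_k}$.

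Fix $\sigma_0 \in (\delta(\Gamma),\frac12)$, and let $\sigma_0 \leq \sigma \leq \frac12$. Let $z=2i$ or $z \in \bigcup_k I_k$. For $1 \neq \alpha \in \Gamma$, both $\alpha z$ and the pole of $\alpha$ lie in discs of $\Gamma$. Hence $\vt{\alpha'(z)} \asymp \vt{\alpha'(2i)}$ and $\vt{\iota_k'(\alpha z)} \ll \epsilon^2$. It follows that
\begin{align*}
\sum_{\alpha \in \Gamma}\vt{\alpha'(z)}^\sigma \ll 1, \qquad \vt{(\iota_k\alpha)'(2i)} \ll \epsilon^2, \qquad \sum_{k,\alpha}\vt{(\iota_k\alpha)'(2i)}^\sigma \ll N\epsilon^{2\sigma},
\end{align*}
and that for $z \in I_l$
\begin{align*}
\sum_{(k,\alpha) \neq (l,1)}\vt{(\iota_k\alpha)'(z)}^\sigma \leq C\Big(N\epsilon^{2\sigma}+\sum_{n=1}^N(t^2n)^{-2\sigma}\Big) \eqqcolon \kappa(\sigma),
\end{align*}
with $C$ independent of $t$ and $\sigma$. Note that $\kappa(\frac12) \ll t^{-1}$.

Every $\beta \in \Gamma^t\setminus\Gamma$ has the form $\alpha_n(\iota_{k_n}\alpha_{n-1})\cdots(\iota_{k_1}\alpha_0)$ with $n \geq 1$, $\alpha_i \in \Gamma$, and $(k_{i+1},\alpha_i) \neq (k_i,1)$ for $0<i<n$. The successive images of $2i$ lie in $I_{k_1},\dots,I_{k_n}$. By the chain rule,
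\begin{align*}
\sum_{\beta \in \Gamma^t\setminus\Gamma}\vt{\beta'(2i)}^\sigma \ll N\epsilon^{2\sigma}\sum_{n \geq 0}\kappa(\sigma)^n.
\end{align*}
For large $t$ this is $O(t^{-2})$ at $\sigma=\frac12$, and it is finite for some $\sigma<\frac12$ by continuity of $\kappa$. Since $\kappa(\frac12)<1$, every middle factor in the chain rule is less than $1$. So $\vt{\beta'(2i)} \ll \epsilon^2$.
\end{proof}

Let $D_\psi$ and $D_\psi^t$ be the functions of Section \ref{sec:hyp} for $\Gamma$ and $\Gamma^t$, and put $\Psi_t=D_\psi^t-D_\psi$. The $\iota_k$ lie in distinct cosets modulo $\Gamma_\gamma$. So Lemma \ref{lem:sparse} and \eqref{eq:coset} give
\begin{align} \label{eq:Psi}
\Psi_t(0) \gg t^{-2}\mathrm{e}^{-t}, \qquad \vt{\Psi_t(s)} \ll t^{-2}\mathrm{e}^{-t(2\Re(s)+1)} \quad \text{for } -\tfrac12 \leq \Re(s) \leq 1.
\end{align}
We now argue as in Ostrowski's theory of gap series, by means of the two-constants theorem. It implies that a uniformly bounded family of holomorphic functions on a domain, which is exponentially small in $t$ on one disc, is exponentially small on every compact subset.

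\begin{lemma} \label{lem:gap}
Let $V$ be a disc of radius less than $1$ centred on $\Re(s)=-\frac12$, and let $M>0$. For large $t$, the function $D_\psi^t$ has no holomorphic extension to $V$ bounded by $M$.
\end{lemma}

\begin{proof}
Suppose that it has one along a sequence $t \to \infty$. Shrink $V$ about its centre so that $\overline{V}$ lies in $\Re(s)>\delta(\Gamma)-1$. Then $\Psi_t$ is uniformly bounded on $V$, and by \eqref{eq:Psi} it is exponentially small on a disc in the right half of $V$. Hence $\Psi_t=O(\mathrm{e}^{-ct})$ near the centre of $V$, for some $c>0$. The function $\mathrm{e}^{t(2s+1)}\Psi_t(s)$ is therefore exponentially small on a disc inside $0<2\Re(s)+1<\frac c2$. By \eqref{eq:Psi} it is uniformly bounded on $-\frac12<\Re(s)<1$. So it is exponentially small at $s=0$, contrary to the lower bound in \eqref{eq:Psi}.
\end{proof}

\subsection{The limit group}
Choose a countable family of functions $\psi$ such that every disc in $\H$ contains the support of one of them. Enumerate all triples $(\psi_n,V_n,M_n)$, $n \geq 1$, with $\psi_n$ in this family, $V_n$ a disc of rational radius less than $1$ centred in $-\frac12+i\Q$, and $M_n \in \N$.

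Put $\Gamma_0=\pm\langle\gamma\rangle$ and $\Gamma_n=\Gamma_{n-1}^{t_n}$, where $t_n$ is so large that Lemma \ref{lem:gap} applies to the $n$-th triple. By Montel's theorem, there is $\epsilon_n>0$ such that the conclusion of that lemma persists under holomorphic perturbations of size at most $\epsilon_n$ on $-\frac12<\Re(s)<1$. By \eqref{eq:Psi} and Lemma \ref{lem:sparse}, we may also require that step $n$ changes $D_{\psi_k}$ by at most $2^{-n}\epsilon_k$ on this strip for each $k<n$, and increases $\sum_\beta\mathrm{e}^{-d_\beta/2}$ by at most $2^{-n}$.

The group $\Gamma=\bigcup_n\Gamma_n$ is discrete, since each element other than $\pm1$ maps $\{v>1\}$ into $\{v \leq 1\}$. The element $\gamma$ is primitive in it, and $\delta(\Gamma) \leq \frac12$. No $D_\psi$ with $\psi$ in our family continues meromorphically to a point of $\Re(s)=-\frac12$, as it would then be holomorphic and bounded on some $V_n$. In particular, $\delta(\Gamma)=\frac12$.

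By Lemma \ref{lem:baire}, for each $s_0 \in -\frac12+i\Q$ the series $E_{2,\gamma}(\tau,s)$ continues meromorphically to $s_0$ only for a meagre set of $\tau$. There are countably many such $s_0$, and they are dense in the line. This proves Theorem \ref{thm:nat}.

\begin{rmk}
The slit in $\Omega$ cannot be shortened either. If $0<\delta(\Gamma)<1$, then Lemma \ref{lem:baire} and Landau's theorem show that $s=\delta(\Gamma)-1$ is a singularity of $E_{2,\gamma}(\tau,s)$ for all $\tau$ outside a meagre set. The Hecke groups of infinite covolume realize every exponent in $(\frac12,1)$, see \cite{phsa}. Hence, $\Omega$ is the largest domain for which Theorem \ref{thm:main} (i) holds.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ahsa} L. V. Ahlfors and L. Sario, \emph{Riemann surfaces}, Princeton University Press, 1960.

\bibitem{akn} T. Asai, M. Kaneko, and H. Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli \textbf{46} (1997), 93--101.

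\bibitem{beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem{dit} W. Duke, \"O. Imamo\={g}lu, and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011), 947--981.

\bibitem{fal} T. Falliero, \emph{Hyperbolic Eisenstein series for geometrically finite hyperbolic surfaces of infinite volume}, arXiv:1201.3492.

\bibitem{gitr} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{grig} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{heins} M. Heins, \emph{Riemann surfaces of infinite genus}, Ann. of Math. \textbf{55} (1952), 296--317.

\bibitem{iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., American Mathematical Society, 2002.

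\bibitem{jkp} J. Jorgenson, J. Kramer, and A.-M. von Pippich, \emph{On the spectral expansion of hyperbolic Eisenstein series}, Math. Ann. \textbf{346} (2010), 931--947.

\bibitem{kesn} J. G. Kemeny and J. L. Snell, \emph{Potentials for denumerable Markov chains}, J. Math. Anal. Appl. \textbf{3} (1961), 196--260.

\bibitem{kesten} H. Kesten, \emph{The Martin boundary of recurrent random walks on countable groups}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, University of California Press, 1967.

\bibitem{kumi} S. S. Kudla and J. J. Millson, \emph{Harmonic differentials and closed geodesics on a Riemann surface}, Invent. Math. \textbf{54} (1979), 193--211.

\bibitem{matsu} T. Matsusaka, \emph{A hyperbolic analogue of the Rademacher symbol}, Math. Ann. \textbf{388} (2024); arXiv:2003.12354.

\bibitem{matsu2} T. Matsusaka, \emph{Modular integrals for individual modular knots}, arXiv:2609.27574.

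\bibitem{mono1} A. Mono, \emph{Eisenstein series of even weight $k \geq 2$ and integral binary quadratic forms}, arXiv:2010.10974.

\bibitem{mono2} A. Mono, \emph{Locally harmonic Maa{\ss} forms of positive even weight}, arXiv:2104.03127.

\bibitem{orey} S. Orey, \emph{Potential kernels for recurrent Markov chains}, J. Math. Anal. Appl. \textbf{8} (1964), 104--132.

\bibitem{parson} L. A. Parson, \emph{Modular integrals and indefinite binary quadratic forms}, Contemp. Math. \textbf{143} (1993), 513--523.

\bibitem{phsa} R. S. Phillips and P. Sarnak, \emph{On the spectrum of the Hecke groups}, Duke Math. J. \textbf{52} (1985), 211--221.

\bibitem{roelcke} W. Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I, II}, Math. Ann. \textbf{167} (1966), 292--337, and \textbf{168} (1967), 261--324.

\bibitem{widder} D. V. Widder, \emph{The Laplace transform}, Princeton University Press, 1941.

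\end{thebibliography}

\end{document}
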